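\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\Eu}{\mathrm{(E)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}

\title{An elementary Wick rotation for the Drude weight\\ of non-integrable quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Drude weight of a quantum spin chain is defined in real time, while the renormalization group computes its imaginary-time counterpart. Mastropietro and Porta proved that the two agree at zero temperature for weakly perturbed XXZ chains, and likewise for the susceptibility. We give a short proof of their theorem, including its error bounds and the existence of the real-time thermodynamic limit. We start from the same Euclidean results, and use only the diagonalization of the finite-volume Hamiltonian and the Weierstrass approximation theorem. Contour deformations, Lieb--Robinson bounds and the infinite-volume dynamics are not needed.
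\end{abstract}

\section{Introduction}

In linear response theory, the conductivity of a quantum spin chain is a time integral of a commutator of currents. The coefficient of its singularity in the adiabatic limit is the \emph{Drude weight}, which is nonzero for an ideal conductor. Haldane \cite{Ha} predicted that, at zero temperature, the Drude weight and the susceptibility of a gapless chain obey universal relations, whether or not the chain is integrable.

For weak interactions, Benfatto and Mastropietro \cite{BM1,BM2,BM3} proved these relations for the \emph{Euclidean} transport coefficients, by renormalization group methods. The passage to the \emph{canonical}, real-time coefficients is the main theorem of Mastropietro and Porta \cite[Theorem 5.1]{MP}. Their proof, related to those of \cite{GMP,AMP}, has two parts. In finite volume, the time integral is deformed to the imaginary axis, and the errors are controlled by estimates on correlations at complex times. The thermodynamic limit is then constructed separately. This requires Lieb--Robinson bounds, a truncation of the dynamics to a finite box, its expansion in nested commutators, and the convergence of all static correlations, which comes from cluster expansion. Contour deformation and Lieb--Robinson bounds also underlie the later extension to all orders of the response \cite{GLMP}, applied to gapless chains in \cite{PS,PSS}.

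Here we prove the theorem of \cite{MP} by a shorter route. The response function is a \emph{bounded} function of time, uniformly in volume and temperature, and the Euclidean correlations are values of its Laplace transform. Both facts can be read off in an eigenbasis of the Hamiltonian, and the error bounds become inequalities for a single sine function. The thermodynamic limit then needs no information on the dynamics. The Euclidean results say that the integrals of the response function against decaying exponentials converge. These exponentials span a dense subspace of $L^1$, so the integral against any $L^1$ function converges, and Kubo formula is such an integral.

The tools are classical. The eigenbasis expansion is the Lehmann representation \cite{FW}, commonly used to study the Drude weight at imaginary frequencies \cite{SWZ,KEH}. The positive measure that we use is the spectral measure of the Duhamel two-point function; see \cite{DLS}. That Matsubara frequencies determine the real-time response goes back to Baym and Mermin \cite{BaMe}; see also \cite{CDV}. Our density argument is the one behind Lerch's uniqueness theorem for the Laplace transform \cite{Wi}. The contribution of this paper is to show that these tools give the uniform estimates and the limits of \cite{MP}.

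One point of the statement needs care. In \cite{MP}, both the theorem and the Euclidean bound on which it rests are stated for all momenta. We obtain the error bounds of \cite{MP} at every momentum where that Euclidean bound holds. For the density at twice the Fermi momentum, both bounds fail already in the free chain. The identities between limits hold at that momentum too.

In Section \ref{sec:def} we define the model and its transport coefficients. Section \ref{sec:eucl} states the Euclidean results that we use. Section \ref{sec:wick} contains the main theorem and its proof, and Section \ref{sec:concl} the conclusions. Appendix \ref{app} discusses the range of momenta; it is not needed for the proof.

\section{The spin chain and its transport coefficients}\label{sec:def}

We consider the perturbed XXZ chain in its Jordan--Wigner form, on $\Lambda_L=\Z/L\Z$ with $L$ even. Let $a^\pm_x$ be fermionic creation and annihilation operators. The density, the current and the kinetic energy density are
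\begin{equation}
\rho_x=a^+_xa^-_x,\qquad j_x=\frac{iJ}{2}(a^+_{x+1}a^-_x-a^+_xa^-_{x+1}),\qquad
\Delta_x=-\frac J2(a^+_xa^-_{x+1}+a^+_{x+1}a^-_x),
\end{equation}
and the Hamiltonian is
\begin{equation}\label{eq:ham}
\cH=\sum_x\Big[\Delta_x-h(\rho_x-\tfrac12)-\lambda(\rho_x-\tfrac12)(\rho_{x+1}-\tfrac12)\Big]
-\varepsilon\sum_{x,y}v(x-y)(\rho_x-\tfrac12)(\rho_y-\tfrac12).
\end{equation}
The parameters are real, $v$ is real and of finite range, and $|h|<J$, so that the free chain is gapless. We write $\av{\cdot}_{\beta,L}$ for the Gibbs state, $\av{A;B}=\av{AB}-\av A\av B$, and $A(z)=e^{iz\cH}Ae^{-iz\cH}$. For $O\in\{j,\rho\}$ and $p\in\frac{2\pi}L\Z$ we set $\hat O_p=\sum_xe^{-ipx}O_x$, so that $\hat O_p^*=\hat O_{-p}$.

For $\eta>0$ and $T\ge0$, Kubo formula leads to the quantities\footnote{In the arXiv version of \cite{MP}, the factor $e^{\eta t}$ in the definition of $K_{T,\beta,L}$ is misprinted as $e^{-i\eta t}$.}
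\begin{equation}\label{eq:HK}
\begin{aligned}
H_{T,\beta,L}(\eta,p)&=\frac iL\int_{-T}^0dt\,e^{\eta t}\av{[\hat j_p(t),\hat j_{-p}]}_{\beta,L}-\av{\Delta_0}_{\beta,L},\\
K_{T,\beta,L}(\eta,p)&=-\frac iL\int_{-T}^0dt\,e^{\eta t}\av{[\hat\rho_p(t),\hat\rho_{-p}]}_{\beta,L}.
\end{aligned}
\end{equation}
As $L\to\infty$, the momentum $p$ is understood to be approximated by allowed momenta $p_L\to p$. The \emph{canonical Drude weight} and the \emph{canonical susceptibility} at zero temperature are
\begin{equation}
\begin{aligned}
D_\infty&=\lim_{\eta\to0^+}\lim_{p\to0}\lim_{T\to\infty}\lim_{\beta\to\infty}\lim_{L\to\infty}H_{T,\beta,L}(\eta,p),\\
\kappa_\infty&=\lim_{p\to0}\lim_{\eta\to0^+}\lim_{T\to\infty}\lim_{\beta\to\infty}\lim_{L\to\infty}K_{T,\beta,L}(\eta,p).
\end{aligned}
\end{equation}
The existence of these limits is part of what has to be proved.

\section{Euclidean transport coefficients}\label{sec:eucl}

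For a Matsubara frequency $p_0\in\frac{2\pi}\beta\Z$, let
\begin{equation}\label{eq:G}
G^O_{\beta,L}(p_0,p)=\frac1L\int_0^\beta ds\,e^{-ip_0s}\av{\hat O_p(-is);\hat O_{-p}}_{\beta,L}.
\end{equation}
The Euclidean counterparts of \eqref{eq:HK} are
\begin{equation}
H^\Eu_{\beta,L}=-G^j_{\beta,L}-\av{\Delta_0}_{\beta,L},\qquad K^\Eu_{\beta,L}=G^\rho_{\beta,L}.
\end{equation}
Given $\eta>0$, we denote by $\eta_\beta$ a point of $\frac{2\pi}\beta\Z$ closest to $\eta$, so that $|\eta-\eta_\beta|\le\pi/\beta$.

The next theorem is due to Benfatto and Mastropietro \cite{BM1,BM2,BM3}. It is the starting point of \cite{MP} as well, where it is recalled as Theorem 4.1. We state only the part of that formulation which we use.

\begin{thm}[Euclidean correlations]\label{thm:E}
For $|\lambda|$ and $|\varepsilon|$ small enough, there are constants $C_0,C_1$, independent of $\beta$ and $L$, such that the following holds for $O\in\{j,\rho\}$.
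\begin{itemize}
\item[(i)] The equal-time correlations are summable: $\sum_x|\av{O_x;O_0}_{\beta,L}|\le C_0$.
\item[(ii)] For all Matsubara frequencies $p_0\ne0$,
\begin{equation}\label{eq:bdE}
|G^O_{\beta,L}(p_0,p)|\le C_1.
\end{equation}
For $O=\rho$, we take $p$ outside a fixed neighbourhood of $\pm2p_F$, where $p_F$ is the Fermi momentum.
\item[(iii)] For all $p$, all Matsubara frequencies $p_0>0$ and all $\eta>0$, the limits
\[
H^\Eu_\beta(p_0,p)=\lim_{L\to\infty}H^\Eu_{\beta,L}(p_0,p),\qquad
H^\Eu_\infty(\eta,p)=\lim_{\beta\to\infty}H^\Eu_\beta(\eta_\beta,p)
\]
exist, and so do the corresponding limits $K^\Eu_\beta$, $K^\Eu_\infty$.
\item[(iv)] There are $v_*,K_*>0$ such that, near $(\eta,p)=(0,0)$,
\[
H^\Eu_\infty(\eta,p)=\frac{v_*K_*}{\pi}\frac{\eta^2}{\eta^2+v_*^2p^2}+R_H(\eta,p),\qquad
K^\Eu_\infty(\eta,p)=\frac{K_*}{\pi v_*}\frac{v_*^2p^2}{\eta^2+v_*^2p^2}+R_K(\eta,p),
\]
with $R_H,R_K$ continuous and vanishing at the origin.
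\end{itemize}
\end{thm}

By (iv), the Euclidean Drude weight and susceptibility are
\[
D^\Eu_\infty=\lim_{\eta\to0^+}\lim_{p\to0}H^\Eu_\infty(\eta,p)=\frac{v_*K_*}\pi,\qquad
\kappa^\Eu_\infty=\lim_{p\to0}\lim_{\eta\to0^+}K^\Eu_\infty(\eta,p)=\frac{K_*}{\pi v_*}.
\]

\section{From Euclidean to canonical transport coefficients}\label{sec:wick}

\begin{thm}[Wick rotation]\label{thm:main}
Under the assumptions of Theorem \ref{thm:E}, the following holds for all $\eta>0$, $T\ge0$ and $p$.
\begin{itemize}
\item[(a)] In finite volume,
\begin{equation}\label{eq:fin}
H_{T,\beta,L}(\eta,p)=H^\Eu_{\beta,L}(\eta_\beta,p)+\cE^j_{\beta,L},\qquad
K_{T,\beta,L}(\eta,p)=K^\Eu_{\beta,L}(\eta_\beta,p)+\cE^\rho_{\beta,L},
\end{equation}
where
\begin{equation}\label{eq:err}
|\cE^O_{\beta,L}|\le\frac{5\pi^2C_0}{\eta^2\beta}+G^O_{\beta,L}(2\pi/\beta,p)\,e^{-\eta T}.
\end{equation}
\item[(b)] The following limits exist:
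\begin{equation}\label{eq:lim}
\begin{aligned}
\lim_{\beta\to\infty}\lim_{L\to\infty}H_{T,\beta,L}(\eta,p)&=H^\Eu_\infty(\eta,p)+\cE^j_\infty,\\
\lim_{\beta\to\infty}\lim_{L\to\infty}K_{T,\beta,L}(\eta,p)&=K^\Eu_\infty(\eta,p)+\cE^\rho_\infty,
\end{aligned}
\end{equation}
and $|\cE^O_\infty|\le2C_0e^{-\eta T}/\eta$. In particular, as $T\to\infty$ they tend to $H^\Eu_\infty(\eta,p)$ and $K^\Eu_\infty(\eta,p)$.
\item[(c)] At every momentum for which \eqref{eq:bdE} holds,
\begin{equation}\label{eq:errMP}
|\cE^O_{\beta,L}|\le C\Big(\frac1{\eta^2\beta}+e^{-\eta T}\Big),\qquad|\cE^O_\infty|\le Ce^{-\eta T},
\end{equation}
where $C=\max\{5\pi^2C_0,C_1\}$ is independent of $\beta,L,\eta,T$.
\end{itemize}
\end{thm}

This is Theorem 5.1 of \cite{MP}, with explicit constants. In \cite{MP} the bound \eqref{eq:bdE} is taken to hold for all $p$, in which case (c) holds for all $p$; Appendix \ref{app} explains why $2p_F$ must be excluded for the density. Item (b) and Theorem \ref{thm:E}(iv) give
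\begin{equation}
D_\infty=D^\Eu_\infty=\frac{v_*K_*}\pi,\qquad\kappa_\infty=\kappa^\Eu_\infty=\frac{K_*}{\pi v_*}.
\end{equation}

We treat the current and the density together. Fix $O$ and $p$, omit them from the notation, and put $A=\hat O_p$. Define the response function and its Laplace transform by
\[
f(t)=-\frac iL\av{[A(-t),A^*]}_{\beta,L},\qquad F(\eta)=\int_0^\infty dt\,e^{-\eta t}f(t).
\]
The integral $\int_0^Tdt\,e^{-\eta t}f(t)$ equals $-H_{T,\beta,L}-\av{\Delta_0}_{\beta,L}$ if $O=j$, and $K_{T,\beta,L}$ if $O=\rho$. In both cases, therefore, the task is to compare it with $G_{\beta,L}(\eta_\beta)$. All we need to know about $f$ is contained in the next proposition.

\begin{prop}[Spectral representation]\label{prop}
There is a finitely supported positive measure $\mu$ on $\R$ such that
\begin{equation}\label{eq:rep}
f(t)=\int\omega\sin(\omega t)\,d\mu(\omega),\qquad
G_{\beta,L}(p_0)=\int\frac{\omega^2}{\omega^2+p_0^2}\,d\mu(\omega)\quad\Big(p_0\in\tfrac{2\pi}\beta\Z\Big),
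\end{equation}
where the last integrand is read as $1$ if $p_0=0$. Moreover,
\begin{equation}\label{eq:mom}
\int|\omega|\,d\mu(\omega)\le2C_0,\qquad\mu(\R)\le\beta C_0.
\end{equation}
\end{prop}

We first derive the theorem from the proposition, whose proof closes the section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\int_0^\infty dt\,e^{-\eta t}\omega\sin(\omega t)=\omega^2/(\omega^2+\eta^2)$, Proposition \ref{prop} gives
\begin{equation}\label{eq:facts}
|f|\le2C_0,\qquad F,\,G_{\beta,L}\in[0,\beta C_0],\qquad F(p_0)=G_{\beta,L}(p_0)\ \text{ for Matsubara }p_0>0.
\end{equation}

\emph{Finite volume.} We have
\[
|\cE_{\beta,L}|\le|F(\eta)-G_{\beta,L}(\eta_\beta)|+\Big|\int_T^\infty dt\,e^{-\eta t}f(t)\Big|.
\]
The first term satisfies
\begin{equation}\label{eq:round}
|F(\eta)-G_{\beta,L}(\eta_\beta)|\le\frac{\pi^2C_0}{\eta^2\beta}.
\end{equation}
Indeed, if $\eta_\beta>0$, then $\eta\le\frac32\eta_\beta$, and by \eqref{eq:facts} the left side is at most $2C_0|\eta^{-1}-\eta_\beta^{-1}|\le3\pi C_0/(\eta^2\beta)$. If $\eta_\beta=0$, then $\eta\beta\le\pi$, and the left side is at most $\beta C_0\le\pi^2C_0/(\eta^2\beta)$.

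For the second term, consider a single frequency $\omega$ and let $\nu=2\pi/\beta$. Then
\[
\Big|\int_T^\infty dt\,e^{-\eta t}\omega\sin(\omega t)\Big|
\le\min\Big\{e^{-\eta T},\frac{\omega^2}{\eta^2}\Big\}
\le\Big(e^{-\eta T}+\frac{\nu^2}{\eta^2}\Big)\frac{\omega^2}{\omega^2+\nu^2}.
\]
The bound $e^{-\eta T}$ holds because the integral equals $\omega\,\mathrm{Im}\big[e^{-(\eta-i\omega)T}/(\eta-i\omega)\big]$. The bound $\omega^2/\eta^2$ follows from $|\sin(\omega t)|\le|\omega|t$. The last expression is the mean of these two bounds with weights proportional to $\omega^2$ and $\nu^2$. Integrating against $\mu$ and using $G_{\beta,L}(\nu)\le\beta C_0$, we find
\[
\Big|\int_T^\infty dt\,e^{-\eta t}f(t)\Big|\le G_{\beta,L}(\nu)\,e^{-\eta T}+\frac{4\pi^2C_0}{\eta^2\beta}.
\]
Together with \eqref{eq:round}, this proves (a).

\emph{Thermodynamic limit.} For $O=j$, we first separate the kinetic term. By \eqref{eq:facts}, $\av{\Delta_0}_{\beta,L}$ lies within $2C_0/p_0$ of $-H^\Eu_{\beta,L}(p_0,p)$, for every Matsubara frequency $p_0>0$. Since $p_0$ can be arbitrarily large, Theorem \ref{thm:E}(iii) and the Cauchy criterion show that $\av{\Delta_0}_{\beta,L}$ converges as $L\to\infty$ and then $\beta\to\infty$. Hence, for both choices of $O$, the limits $G_\beta(p_0)=\lim_LG_{\beta,L}(p_0)$ and $G_\infty(\eta)=\lim_\beta G_\beta(\eta_\beta)$ exist for $p_0,\eta>0$.

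Now consider the linear functionals
\[
\ell_{\beta,L}(g)=\int_0^\infty dt\,g(t)f(t),\qquad g\in L^1(0,\infty),
\]
whose norms are at most $2C_0$. For any $a>0$, the functions $e^{-nat}$, $n=1,2,\dots$, span a dense subspace of $L^1(0,\infty)$. Indeed, with $u=e^{-at}$, the map $g\mapsto g/(au)$ is an isometry onto $L^1((0,1),du)$. It sends their span to the polynomials in $u$, which are dense by the Weierstrass theorem. So uniformly bounded functionals that converge on these exponentials converge on all of $L^1(0,\infty)$. We use this twice.

First fix $\beta$ and take $a=2\pi/\beta$. By \eqref{eq:facts}, $\ell_{\beta,L}(e^{-nat})=G_{\beta,L}(na)$, which converges as $L\to\infty$. Thus $\ell_\beta(g)=\lim_L\ell_{\beta,L}(g)$ exists for all $g$, and $\|\ell_\beta\|\le2C_0$.

Next, \eqref{eq:round} shows that $\ell_\beta(e^{-\eta t})\to G_\infty(\eta)$ as $\beta\to\infty$, for every $\eta>0$. Taking $a=1$, we conclude that $\ell_\infty(g)=\lim_\beta\ell_\beta(g)$ exists for all $g$, with $\|\ell_\infty\|\le2C_0$ and $\ell_\infty(e^{-\eta t})=G_\infty(\eta)$.

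The choice $g(t)=e^{-\eta t}\mathbf 1_{\{t\le T\}}$ gives the existence of the limits \eqref{eq:lim}, and
\[
|\cE_\infty|=\big|\ell_\infty(e^{-\eta t}\mathbf 1_{\{t>T\}})\big|\le2C_0e^{-\eta T}/\eta.
\]
This proves (b). Finally, inserting \eqref{eq:bdE} in \eqref{eq:err} gives the first bound in (c), and letting $L\to\infty$ and $\beta\to\infty$ gives the second.
\end{proof}

\begin{rem}
Item (c) uses \eqref{eq:bdE} only at the nonzero frequency $2\pi/\beta$. It therefore covers $p=0$, although the Euclidean theorem gives no uniform bound at $(p_0,p)=(0,0)$. Also, if the Euclidean quantities converge along a joint sequence $\beta,L\to\infty$, the argument with $a=1$ gives \eqref{eq:lim} along that sequence.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop}]
Replace $A$ by $A-\av A$. This leaves $f$ unchanged and removes the semicolon in \eqref{eq:G}. In the occupation number basis, $\cH$ is real and symmetric, $\rho_x$ is symmetric and $j_x$ is antisymmetric. In a real orthonormal eigenbasis of $\cH$, the numbers $c_{mn}=|A_{mn}|^2/L$ therefore satisfy $c_{mn}=c_{nm}$.

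Let $E_m$ be the eigenvalues, $w_m=e^{-\beta E_m}/\mathrm{Tr}\,e^{-\beta\cH}$, and $\omega_{mn}=E_n-E_m$. Then
\begin{equation}\label{eq:leh}
\frac1L\av{A(z)A^*}=\sum_{m,n}c_{mn}w_me^{-iz\omega_{mn}},\qquad
\frac1L\av{A^*A(z)}=\sum_{m,n}c_{mn}w_ne^{-iz\omega_{mn}}.
\end{equation}
Define
\[
\mu=\sum_{m,n}\mu_{mn}\delta_{\omega_{mn}},\qquad\mu_{mn}=c_{mn}\int_0^\beta ds\,w_me^{-s\omega_{mn}}\ge0.
\]
Since $w_me^{-\beta\omega_{mn}}=w_n$, we have $\omega_{mn}\mu_{mn}=c_{mn}(w_m-w_n)$. In particular, $\mu$ is even. By \eqref{eq:leh}, $G_{\beta,L}(0)=\mu(\R)$, and for Matsubara $p_0\ne0$, using $e^{-ip_0\beta}=1$,
\[
f(t)=-i\int\omega e^{i\omega t}\,d\mu(\omega),\qquad
G_{\beta,L}(p_0)=\sum_{m,n}c_{mn}\frac{w_m-w_n}{\omega_{mn}+ip_0}=\int\frac{\omega}{\omega+ip_0}\,d\mu(\omega).
\]
Keeping the even parts of the integrands gives \eqref{eq:rep}.

Finally, $|\omega_{mn}|\mu_{mn}\le c_{mn}(w_m+w_n)$, and $\mu_{mn}\le\frac\beta2c_{mn}(w_m+w_n)$ by convexity of $s\mapsto e^{-s\omega_{mn}}$. Translation invariance and Theorem \ref{thm:E}(i) give
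\[
\sum_{m,n}c_{mn}(w_m+w_n)=\frac2L\av{AA^*}=2\sum_xe^{-ipx}\av{O_x;O_0}\le2C_0,
\]
and \eqref{eq:mom} follows.
\end{proof}

\section{Conclusions}\label{sec:concl}

The equality of canonical and Euclidean transport coefficients follows from two equilibrium facts: the equal-time correlations are summable, and the Euclidean correlations converge. The first makes the response function bounded, and the second then fixes its limit against every integrable function of time. The bound \eqref{eq:bdE} serves only to make the error uniform in $\eta$.

As in \cite{MP}, the result concerns zero temperature. At fixed $\beta$, our argument shows that the Matsubara data determine the infinite-volume response. It gives no control of the limit $\eta\to0^+$, which is where integrability is expected to matter.

\appendix
\section{On the range of momenta}\label{app}

At $T=0$ we have $|\cE^O_\infty|=G^O_\infty(\eta,p)$. Thus \eqref{eq:errMP} can hold only if $G^O_\infty(\eta,p)$ is bounded in $\eta$, and no proof of it can avoid a bound of the type \eqref{eq:bdE}.

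For the density, this condition can fail at $p=2p_F$. Take $\lambda=\varepsilon=h=0$, so that $2p_F=\pi$. Wick's rule gives
\[
K^\Eu_\infty(\eta,\pi)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,\frac{2J|\cos k|}{4J^2\cos^2k+\eta^2},
\]
which diverges as $\eta\to0^+$. This is the familiar Peierls singularity. On the other hand, $|K_{T,\beta,L}|\le2C_0T$ by \eqref{eq:facts}. So $\cE^\rho_\infty$ is unbounded in $\eta$ for each fixed $T$, and \eqref{eq:errMP} is false at this momentum. Items (a) and (b) of Theorem \ref{thm:main} remain valid there.

For the current there is no such exception. For $p\notin2\pi\Z$, the bound \eqref{eq:bdE} even holds at any coupling, by the $f$-sum rule (compare \cite[Section 2]{BM3}). Let $\mu^j,\mu^\rho$ be the measures of Proposition \ref{prop}. The continuity equation $[\hat\rho_p,\cH]=-i(1-e^{-ip})\hat j_p$ gives $|1-e^{-ip}|^2d\mu^j=\omega^2d\mu^\rho$. Hence
\[
|1-e^{-ip}|^2\mu^j(\R)=\frac1L\av{[[\hat\rho_p,\cH],\hat\rho_{-p}]}_{\beta,L}=-|1-e^{-ip}|^2\av{\Delta_0}_{\beta,L},
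\]
and $G^j_{\beta,L}(p_0,p)\le\mu^j(\R)\le J/2$.

\end{document}
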